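\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sgoal}{s_{\mathsf{goal}}}
\newcommand{\sfail}{s_{\mathsf{fail}}}

\title{Limit-sure Reachability in Team Games, One State at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a team of agents, each with a private coin, that faces an adversary in a concurrent stochastic game.
Brice, Henzinger, Montaseri, Shafiee and Thejaswini recently proved that it is $\NP$-complete to decide whether such a team can reach a target with probability arbitrarily close to~$1$.
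Their upper bound relies on Puiseux series, spanning forests and weighted matroid intersection.
We give a short elementary proof of the same theorem.
We show that the classical two-player description of the limit-sure winning states by one-round conditions remains valid for teams.
Once one team profile is guessed for each opponent action, taking logarithms turns each condition into a system of linear inequalities.
\end{abstract}

\section{Introduction}

Agents that are programmed together often have to act apart.
They can agree on a plan in advance, but at run time each of them tosses its own coins.
In a \emph{concurrent stochastic game}, where the agents and their environment move simultaneously, such a \emph{team} can therefore play only product distributions over its joint actions.
This model has been studied by de Alfaro and Faella~\cite{dAF03} and by Brice et al.~\cite{BHMST26a,BHMST26b}.

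The team wins a reachability game \emph{limit surely} if, for every $\lambda>0$, it has a plan that reaches the target with probability above $1-\lambda$ whatever the environment does.
The main theorem of~\cite{BHMST26b} is that deciding this property is $\NP$-complete.
The difficult part is the upper bound, since a short certificate must account for all values of $\lambda$ and all responses of the environment.
Moreover, the probabilities used at different states have to be tuned to one another.

\begin{example}\label{ex:doors}
We put two copies of the guarded door of~\cite[Example~1.1]{BHMST26b} in a row.
Two robots start at the outer door $u_2$, and must pass it and then the inner door $u_1$.
In each round, each robot crosses or hides, and a guard scans one of them.
If both cross, they crash and lose.
If only the unscanned robot crosses, the team passes the current door.
In all other cases the play returns to~$u_2$.

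Let each robot cross with probability $\epsilon_i$ at $u_i$.
A round at $u_i$ then brings progress with probability $\epsilon_i(1-\epsilon_i)$ and a crash with probability $\epsilon_i^2$.
The team wins with probability
\[
  \frac{\epsilon_1(1-\epsilon_1)(1-\epsilon_2)}{\epsilon_1+\epsilon_2-\epsilon_1\epsilon_2}.
\]
As $\epsilon_1\to0$, this tends to $1/2$ if $\epsilon_2=\epsilon_1$, and to $1$ if $\epsilon_2=\epsilon_1^2$.
However, a certificate need not say how $\epsilon_2$ depends on $\epsilon_1$.
At each door separately, a crash can be made negligible compared with progress.
We can therefore fix $\epsilon_1$ first, and then take $\epsilon_2$ small enough.
\end{example}

\paragraph{Our contributions.}
We give a simpler proof that limit-sure reachability for teams without shared randomness is $\NP$-complete (Theorem~\ref{thm:main}), in the full generality of~\cite{BHMST26b}.
The upper bound has two steps.
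\begin{enumerate}
  \item The reasoning of Example~\ref{ex:doors} applies to every game.
  The winning region is the largest set whose non-target states can be ordered so that, at each of them, leaving the set can be made negligible compared with moving to the target or to an earlier state (Lemmas~\ref{lem:sound} and~\ref{lem:complete}).
  \item This one-round condition is certified by a small system of linear inequalities (Lemma~\ref{lem:ranks}).
\end{enumerate}

The proof in~\cite{BHMST26b}, which is the only earlier proof we know of, certifies a whole strategy at once.
It starts from the sufficiency of memoryless strategies~\cite{BHMST26a}, passes to the real closed field of Puiseux series, merges end components, and expresses winning through minimum spanning forests.
To cover the exponentially many responses, it then perturbs the exponents, guesses an optimal response, and verifies it by weighted matroid intersection.
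We need none of these steps, because in a single round the opponent's options can be listed.
Apart from elementary probability, we use only that linear programming is in polynomial time and that $3$-colourability is $\NP$-hard.

\subsection*{Related work}

\paragraph{Two-player concurrent games.}
Our first step is modelled on the \emph{limit-escape} states of de Alfaro, Henzinger and Kupferman~\cite{dAHK07}, which de Alfaro and Henzinger~\cite{dAH00} expressed through a predecessor operator and a nested fixed point.
The one-round condition and the form of the characterisation are theirs.
Their results concern a player who may use every distribution over its actions, so we prove the version for product distributions from the definitions.
Our use of a potential that strictly increases in expectation goes back to Everett~\cite{Everett57}.

\paragraph{Teams without shared randomness.}
Almost-sure reachability for teams is $\NP$-complete~\cite{dAF03,BHMST26a}, and its analysis in~\cite{BHMST26a} also arranges the states by their distance from the target.
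As observed in~\cite{BHMST26b}, the clique reduction of~\cite[Theorem~4]{BHMST26a} already gives the lower bound for limit-sure reachability.
We include a colouring version of that gadget only to be self-contained.
The results of~\cite{BHMST26b} on safety and model checking are not treated here.

\paragraph{Ranks and linear inequalities.}
Describing small probabilities by their exponents, or \emph{ranks}, is central to~\cite{BHMST26b} and to the work of Asadi et al.~\cite{ACSS25} on POMDPs.
We use ranks only within one state.
There, our second step is essentially a special case of a theorem of Hong and Sturm~\cite{HS18} on signed polynomial inequalities, which builds on subtropical satisfiability~\cite{FOSV17}.
We give the short argument, which follows theirs, in full.

\section{Preliminaries}

\paragraph{Notation.}
The distributions on a finite set $X$ form the set $\Delta(X)$, and $d(U)$ is the mass that $d\in\Delta(X)$ gives to $U\subseteq X$.
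The nonempty finite words over $X$ form the set $X^+$.

\begin{definition}[Game]
A \emph{reachability game} has a finite set $\Sigma$ of players, a team $\Pi\subseteq\Sigma$, and finite nonempty action sets $(A_p)_{p\in\Sigma}$.
Players outside $\Pi$ are \emph{opponents}.
The sets of \emph{team profiles} and \emph{opponent profiles} are $A=\prod_{p\in\Pi}A_p$ and $B=\prod_{p\in\Sigma\setminus\Pi}A_p$.
The game also has a finite state set $S$, an initial state $s_0$, a target $T\subseteq S$, and a transition function $\delta\colon S\times A\times B\to\Delta(S)$.
\end{definition}

A \emph{move} is a tuple $x=(x_p)_{p\in\Pi}$ with $x_p\in\Delta(A_p)$.
It selects the profile $\bar a\in A$ with probability $x(\bar a)=\prod_{p\in\Pi}x_p(a_p)$.
When $x$ is played at $s$ against $b\in B$, the next state has distribution
\[
  P_x(s,b)=\sum_{\bar a\in A}x(\bar a)\,\delta(s,\bar a,b).
\]

\begin{definition}[Strategies]
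A \emph{strategy} of player $p$ assigns an element of $\Delta(A_p)$ to each history $h\in S^+$.
A \emph{team strategy} $\sigma$ specifies a strategy for each member of $\Pi$, and thus a move $\sigma(h)$ for each history.
A \emph{response} $\tau$ specifies a strategy for each opponent.
\end{definition}

\paragraph{Winning conditions.}
Given the history, all players draw their actions independently.
In this way $\sigma$, $\tau$ and a starting state $s$ determine a random play $s^0s^1\cdots$ with $s^0=s$.
Let $\mathbb P_s^{\sigma,\tau}(\Diamond T)$ be the probability that it visits $T$.

\begin{definition}[Limit-sure winning]
The \emph{value} of a state and the \emph{winning region} are
\[
  \val(s)=\sup_\sigma\,\inf_\tau\,\mathbb P_s^{\sigma,\tau}(\Diamond T),
  \qquad
  W=\{s\in S\mid\val(s)=1\}.
\]
The team \emph{wins limit surely} when $s_0\in W$.
\end{definition}

Note that $T\subseteq W$, and that the response may depend on $\sigma$.

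As in~\cite{BHMST26b}, the input lists $\delta$ as a full table of rationals in binary, so its size is at least $|S|\,|A|\,|B|$.
We use two classical results.
Whether a system of linear inequalities with rational coefficients has a real solution is decidable in polynomial time~\cite{Khachiyan79}.
Deciding whether a graph has a proper $3$-colouring is $\NP$-complete~\cite{GJS76}.

\section{Reachability}

\begin{definition}[Limit-sure reachability problem]
The input is a reachability game, and the question is whether $s_0\in W$.
\end{definition}

We first describe $W$ by one-round conditions, and then make these conditions linear.
Both complexity bounds follow.

\subsection{Escape Orders}

\begin{definition}[Escape, escape order]
Let $X,Z\subseteq S$.
A state $s$ \emph{escapes to $X$ avoiding $Z$} if, for every $\eta>0$, some move $x$ satisfies
\begin{equation}\label{eq:escape}
  P_x(s,b)(Z)<\eta\,P_x(s,b)(X)\qquad\text{for all }b\in B.
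\end{equation}
Let $T\subseteq Y\subseteq S$.
An \emph{escape order} of $Y$ is an enumeration $u_1,\dots,u_k$ of $Y\setminus T$ in which every $u_i$ escapes to $X_{i-1}=T\cup\{u_1,\dots,u_{i-1}\}$ avoiding $S\setminus Y$.
\end{definition}

Given an escape order, we fix the moves one after another, starting next to the target.

\begin{lemma}\label{lem:sound}
If $Y$ has an escape order, then $Y\subseteq W$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be the order and let $Z=S\setminus Y$.
Fix $\lambda\in(0,1)$ and put $c_0=\lambda$.
For $i=1,\dots,k$, let $x^i$ be a move given by~\eqref{eq:escape} at $u_i$ with $\eta=c_{i-1}$, and put
\[
  c_i=\tfrac12\min_{b\in B}\Bigl(c_{i-1}\,P_{x^i}(u_i,b)(X_{i-1})-P_{x^i}(u_i,b)(Z)\Bigr).
\]
Then $0<c_i<c_{i-1}$.
Let $\sigma$ play $x^i$ whenever the current state is $u_i$, and arbitrarily elsewhere.

Define a potential $f$ by $f=c_0$ on $T$, $f(u_i)=c_i$, and $f=-1$ on $Z$.
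It is at least $c_{i-1}$ on $X_{i-1}$ and positive on the rest of $Y$.
Hence, for all $i$ and $b$,
\begin{equation}\label{eq:drift}
  \sum_{t\in S}P_{x^i}(u_i,b)(t)\,f(t)\;\geq\;2c_i\;\geq\;f(u_i)+c_k.
\end{equation}

Play $\sigma$ from a state $s\in Y$ against any response, and let $\theta$ be the first time at which the play is in $T\cup Z$.
Averaging~\eqref{eq:drift} over the opponents' choice of $b$ and summing over the rounds before $\min(n,\theta)$ gives
\[
  \mathbb E\bigl[f(s^{\min(n,\theta)})\bigr]\geq f(s)+c_k\,\mathbb E[\min(n,\theta)]
  \qquad\text{for all }n.
\]
The left side is at most $1$, so $\theta$ is finite almost surely.
Let $w$ be the probability that $s^\theta\in T$.
By bounded convergence,
\[
  \lambda w-(1-w)=\mathbb E\bigl[f(s^\theta)\bigr]\geq f(s)>0.
\]
Thus $w>1-\lambda$.
Since the response and $\lambda$ were arbitrary, $\val(s)=1$.
\end{proof}

For the converse, we use that where no escape is possible, the opponents can attach a proportional risk to all progress.

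\begin{lemma}\label{lem:complete}
The winning region $W$ has an escape order.
\end{lemma}

\begin{proof}
Let $Z=S\setminus W$ and start with $X=T$.
While some state of $W\setminus X$ escapes to $X$ avoiding $Z$, add it to $X$.
If this ends with $X=W$, we have an escape order.
Suppose instead that it ends with $C=W\setminus X$ nonempty.
Since $S$ is finite, a small enough $\eta\in(0,1)$ has both of the following properties.
\begin{enumerate}
  \item[(a)] For every $u\in C$ and every move $x$, some $b\in B$ satisfies $P_x(u,b)(Z)\geq\eta\,P_x(u,b)(X)$.
  \item[(b)] Every $z\in Z$ has $\val(z)<1-\eta$.
\end{enumerate}

Fix a starting state $s\in C$ and any team strategy $\sigma$.
We construct a response.
At a history $h\in C^+$, each opponent plays its component of the profile $b$ that (a) provides for the last state of $h$ and the move $\sigma(h)$.
From a history $hz$ with $h\in C^+$ and $z\in Z$ onwards, the opponents follow a response against which the team strategy $h'\mapsto\sigma(hh')$ wins from $z$ with probability less than $1-\eta$.
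Such a response exists by~(b).
Elsewhere they play arbitrarily.

Let $\alpha$ and $\beta$ be the probabilities that the play leaves $C$ and first does so into $X$ and into $Z$, respectively.
Multiplying the inequality in (a) by the probability of $h$ and summing over $h\in C^+$ gives $\beta\geq\eta\alpha$.
Let $w$ be the probability of visiting $T$.
As $C$ contains no target state,
\[
  w\leq\alpha+\beta\leq 2\beta/\eta
  \qquad\text{and}\qquad
  1-w\geq\eta\beta.
\]
Hence $1-w\geq\eta^2w/2$, that is, $w\leq2/(2+\eta^2)$.
This bound does not depend on $\sigma$, so $\val(s)<1$.
This contradicts $s\in W$.
\end{proof}

\subsection{Ranks}

Fix a state $s$ and sets $X,Z\subseteq S$.
A profile $\bar a\in A$ \emph{enters} a set $U$ against $b$ if $\delta(s,\bar a,b)(U)>0$.
We introduce a real variable $r_{p,a}$, called a \emph{rank}, for each $p\in\Pi$ and $a\in A_p$, and we write $r(\bar a)=\sum_{p\in\Pi}r_{p,a_p}$.

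\begin{definition}[Witness]
A \emph{witness} for $(s,X,Z)$ is a map $g\colon B\to A$ such that $g(b)$ enters $X$ against $b$ for every $b$, and the linear system
\begin{equation}\label{eq:lp}
  r(\bar a)\geq r(g(b))+1
  \qquad\text{for all $b\in B$ and all $\bar a$ that enter $Z$ against $b$}
\end{equation}
has a real solution.
\end{definition}

\begin{lemma}\label{lem:ranks}
The state $s$ escapes to $X$ avoiding $Z$ if and only if $(s,X,Z)$ has a witness.
\end{lemma}

\begin{proof}
Let $\mu$ be the least positive transition probability of the game.
For a move $x$, let $m_b(U)$ be the largest $x(\bar a)$ among the profiles that enter $U$ against $b$, or $0$ if there are none.
Then
\begin{equation}\label{eq:max}
  \mu\,m_b(U)\leq P_x(s,b)(U)\leq|A|\,m_b(U).
\end{equation}

Suppose that $s$ escapes, and take $x$ satisfying~\eqref{eq:escape} with $\eta=\mu/(2|A|)$.
These finitely many inequalities are strict and their sides are continuous in $x$, so we may assume that every $x_p(a)$ is positive.
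By~\eqref{eq:max}, we have $2m_b(Z)<m_b(X)$ for every $b$.
In particular $m_b(X)>0$, and we let $g(b)$ be a profile that attains this maximum.
The ranks $r_{p,a}=-\log_2x_p(a)$ give $r(\bar a)=-\log_2x(\bar a)$, so they solve~\eqref{eq:lp}.

Conversely, let $g$ be a witness and let $r$ solve~\eqref{eq:lp}.
For $\epsilon\in(0,1)$, let $x_p(a)$ be proportional to $\epsilon^{r_{p,a}}$.
Then $x(\bar a)$ is proportional to $\epsilon^{r(\bar a)}$, so $m_b(Z)\leq\epsilon\,x(g(b))$, while $m_b(X)\geq x(g(b))>0$.
By~\eqref{eq:max}, the move $x$ satisfies~\eqref{eq:escape} as soon as $\epsilon<\eta\mu/|A|$.
\end{proof}

\begin{example}
In Example~\ref{ex:doors}, let $Z$ consist of the crash state.
At either door, let $g(b)$ be the profile in which only the unscanned robot crosses.
With rank $1$ for crossing and rank $0$ for hiding, each inequality in~\eqref{eq:lp} reads $2\geq1+1$.
Thus $u_1,u_2$ is an escape order.
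The same ranks serve at both doors, and Lemma~\ref{lem:sound} takes care of the different scales.
\end{example}

\subsection{The $\NP$ Lower Bound}

\begin{lemma}\label{lem:hard}
Limit-sure reachability is $\NP$-hard, already for three states, two team players and one opponent.
\end{lemma}

\begin{proof}
Let $(V,E)$ be a simple graph with $V\neq\emptyset$.
Both team players have action set $V\times\{1,2,3\}$, and the opponent has action set $V\times V$.
A team profile $((u,i),(v,j))$ \emph{clashes} if $u=v$ and $i\neq j$, or if $uv\in E$ and $i=j$.
The states are $s_0$ and two absorbing states $\sgoal$ and $\sfail$, with $T=\{\sgoal\}$.
When the team plays $((u,i),(v,j))$ at $s_0$, the play stays at $s_0$ unless the opponent plays $(u,v)$.
In that case it moves to $\sfail$ if the profile clashes, and to $\sgoal$ otherwise.
The table has $O(|V|^4)$ entries.

Suppose that $\kappa$ is a proper $3$-colouring.
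In each round, let each team player draw a uniform vertex $u$ and play $(u,\kappa(u))$.
No clash occurs, and each round at $s_0$ leads to $\sgoal$ with probability $1/|V|^2$.
Hence $s_0\in W$.

Conversely, suppose that $s_0\in W$, so that $W=\{s_0,\sgoal\}$.
By Lemmas~\ref{lem:complete} and~\ref{lem:ranks}, the triple $(s_0,\{\sgoal\},\{\sfail\})$ has a witness $g$, with ranks $r$ solving~\eqref{eq:lp}.
For $p\in\{1,2\}$, let $\kappa_p(u)$ be a colour $i$ that minimises $r_{p,(u,i)}$.
For all $u,v\in V$, the profile $g(u,v)$ names the vertices $u$ and $v$, so its rank is at least that of $((u,\kappa_1(u)),(v,\kappa_2(v)))$.
By~\eqref{eq:lp}, the latter profile does not clash.
Taking $u=v$ gives $\kappa_1=\kappa_2$, and taking $uv\in E$ shows that this colouring is proper.
\end{proof}

\subsection{The $\NP$ Upper Bound}

Algorithm~\ref{alg:main} guesses an escape order together with its witnesses.

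\begin{algorithm}[ht]
\caption{Guessing and checking an escape order}\label{alg:main}
\begin{algorithmic}[1]
  \State Guess $k\geq0$, distinct states $u_1,\dots,u_k\in S\setminus T$, and maps $g_1,\dots,g_k\colon B\to A$.
  \State Put $X_i=T\cup\{u_1,\dots,u_i\}$ for $0\leq i\leq k$.
  \State Accept exactly when $s_0\in X_k$ and each $g_i$ is a witness for $(u_i,X_{i-1},S\setminus X_k)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[{\cite[Theorem~1]{BHMST26b}}]\label{thm:main}
Deciding whether a team without shared randomness wins a reachability game limit surely is $\NP$-complete.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:hard} gives hardness.
We show that Algorithm~\ref{alg:main} gives membership.

\emph{Running time.}
The guess consists of at most $|S|$ states and $|S|\,|B|$ team profiles.
Checking a witness requires table lookups and one feasibility test for~\eqref{eq:lp}.
This system has $\sum_{p\in\Pi}|A_p|$ variables and at most $|A|\,|B|$ inequalities, with coefficients in $\{-1,0,1\}$.
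The test therefore takes polynomial time.

\emph{Soundness.}
In an accepting run, $u_1,\dots,u_k$ is an escape order of $X_k$ by Lemma~\ref{lem:ranks}.
Lemma~\ref{lem:sound} then gives $s_0\in X_k\subseteq W$.

\emph{Completeness.}
Lemma~\ref{lem:complete} provides an escape order of $W$, and Lemma~\ref{lem:ranks} provides a witness for each of its states.
If $s_0\in W$, the run that guesses them accepts.
\end{proof}

\section{Conclusions}

The absence of shared randomness changes the one-round problem behind limit-sure reachability, but not the way in which solutions to that problem combine.
This is why a certificate can be checked one state at a time.

Lemmas~\ref{lem:sound} and~\ref{lem:complete} never use the product form of a move.
They hold whenever the team chooses, at each history, from a fixed nonempty set of distributions over $A$.
Brice et al.~\cite{BHMST26b} ask about models in which randomness is partly shared.
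When that randomness is drawn afresh in each round and is not remembered, only Lemma~\ref{lem:ranks} needs a replacement.

\end{document}
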